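\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{bm,amsmath,amssymb}
\newcommand{\ez}{{\mathbf{\hat e}_z}}
\newcommand{\uvec}{{\mathbf u}}
\newcommand{\vvec}{{\mathbf v}}
\newcommand{\xvec}{{\mathbf x}}
\newcommand{\avec}{{\mathbf a}}
\newcommand{\kvec}{{\mathbf k}}
\newcommand{\Kvec}{{\mathbf K}}
\newcommand{\qvec}{{\mathbf q}}
\newcommand{\ep}{\epsilon}
\newcommand{\Ups}{\Upsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{\mathrm{d}}
\begin{document}

\title{Elliptic instability in the LANS$-\alpha$ model at arbitrary eccentricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elliptic instability in the Lagrangian-averaged Navier-Stokes-alpha
(LANS$-\alpha$) model is analyzed at every eccentricity $0<\gamma<1$,
without expansions or numerical integration. Let
$\Gamma_0=\alpha^2\beta^2$, where $\beta$ is the Kelvin wavenumber.
The inviscid band of stable eccentricities is proved to be exactly
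$\gamma\le(\Gamma_0-1)/(\Gamma_0+1)$. Outside this band the unstable
wave angles form one nonempty interval. Whenever
$\Gamma_0^2+\gamma^2\ge1$, the maximum growth rate over all angles is
found in closed form. The threshold is extended to rotating frames,
and a sharp viscous threshold is obtained for short axial periods.
In the whole space, every elliptical eddy is nonlinearly unstable to
finite-energy disturbances, for every positive viscosity and every
$\alpha\ge0$.
\end{abstract}
\maketitle

A vortex with elliptical streamlines strains the waves that it carries
periodically in time, and can amplify them by parametric resonance.
Pierrehumbert \cite{pierre} and Bayly \cite{bayly} computed this
elliptic instability for an unbounded eddy, where a single Kelvin wave
gives an exact nonlinear solution of the Craik-Criminale (CC) family
\cite{cc}. Waleffe \cite{waleffe} derived the growth rate $9\gamma/16$
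at small eccentricity $\gamma$, and Kerswell \cite{kerswell} surveys
the subject. Fabijonas \& Holm \cite{fh03} asked how the instability
is changed by a turbulence closure with correlation length $\alpha$.
For waves of wavenumber $\beta$ with $\Gamma_0=\alpha^2\beta^2\le1$,
they found the growth rate $(3+\Gamma_0)^2\gamma/16+O(\gamma^2)$. For
$\Gamma_0>1$, their computations showed a band of stable
eccentricities. They later included rotation, higher-gradient stresses
and stratification \cite{fh04a,fh04b,fh05}, and solved the special case
of a wave vector along the vortex axis \cite{fh05}. As far as we know,
the stability of oblique waves at finite eccentricity in this model has
been determined only numerically. Here we treat all angles and all
eccentricities analytically. We locate the edge of the stable band,
prove that there is exactly one tongue of instability and that it never
pinches off, and find the maximum growth rate whenever
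$\Gamma_0^2+\gamma^2\ge1$. We then deduce the nonlinear instability of
viscous eddies to disturbances of finite energy.

The closure in question is the Lagrangian-averaged Navier-Stokes-alpha
(LANS$-\alpha$) model \cite{chen}. In a frame rotating with angular
velocity $\Omega\ez$ it may be written
\begin{equation}\label{eq:model}
\partial_t\vvec-\uvec\times(\nabla\times\vvec+2\Omega\ez)+\nabla\Pi
=\nu\Delta\vvec ,
\end{equation}
with $\nabla\cdot\uvec=0$ and $\vvec=(1-\alpha^2\Delta)\uvec$. All
gradient terms are collected in $\Pi$. The Navier-Stokes equations are
the case $\alpha=0$. We choose the unit of time so that the eddy has
vorticity $2\ez$:
\begin{equation}
\uvec_0=L\xvec,\qquad
L=\begin{pmatrix}0&-1+\gamma&0\\1+\gamma&0&0\\0&0&0\end{pmatrix}.
\end{equation}
Following Ref.~\cite{fh03}, we call $\gamma$ the eccentricity. We take
$0<\gamma<1$ and write
\begin{equation*}
\ep=\kappa^2=\frac{1-\gamma}{1+\gamma},\quad
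\lambda=\sqrt{1-\gamma^2},\quad f=1+\Omega .
\end{equation*}
We assume $f>0$ throughout. The inertial frame of Ref.~\cite{fh03} has
$f=1$.

The CC solutions are $\uvec_0+\avec(t)\sin(\beta\kvec(t)\cdot\xvec)$,
where $\avec\cdot\kvec=0$, $\dot\kvec=-L^T\kvec$ and \cite{fh03,fh05}
\begin{multline}\label{eq:amp}
\frac{\dd(\Ups\avec)}{\dd t}+\Ups L^T\avec+2f\ez\times\avec
-\tilde P\kvec\\=-\nu\beta^2n\Ups\avec .
\end{multline}
Here $n=|\kvec|^2$, $\Ups=1+\Gamma_0n$, and the pressure coefficient
$\tilde P$ maintains $\avec\cdot\kvec=0$. Up to a sign and a shift of
time, every wave vector has the form $\beta\kvec$ with
\begin{equation}\label{eq:k}
\kvec=[\,s\cos\lambda t,\ \kappa s\sin\lambda t,\ c\,]^T,
\end{equation}
where $s=\sin\theta$, $c=\cos\theta$ and $0\le\theta\le\pi/2$. Thus
$\beta$ is the largest wavenumber along the orbit, as in
Ref.~\cite{fh03}. Viscosity only multiplies $\avec$ by
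$\exp(-\nu\beta^2\int n\,\dd t)$, so we set $\nu=0$ for now. We denote
by $\sigma\ge0$ the Floquet growth rate of Eq.~\eqref{eq:amp}, and call
the wave unstable if $\sigma>0$.

We first reduce Eq.~\eqref{eq:amp} to a planar system. Reductions to
equations of Ince or Schr\"odinger type are known
\cite{waleffe,bhl,fh05}. Ours uses the familiar Orr-Sommerfeld and
Squire variables, referred to the major axis of the ellipses, together
with a change of time that allows different angles to be compared.
Let $\qvec=\Ups\kvec\times\avec$, so that $\kvec\cdot\qvec=0$ and
$\avec=-\kvec\times\qvec/(\Ups n)$. Since $L$ is traceless,
$L^T\kvec\times\avec+\kvec\times L^T\avec=-L(\kvec\times\avec)$.
Taking the cross product of $\kvec$ with Eq.~\eqref{eq:amp} therefore
gives
\begin{equation}\label{eq:q}
\dot\qvec=L\qvec-\frac{2fc}{\Ups n}\,\kvec\times\qvec .
\end{equation}
For $c=0$ all solutions are periodic, so we suppose $c>0$. Define
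$r=k_1^2+c^2$ and $b=(\kvec\times\qvec)_2=cq_1-k_1q_3$. Transversality
gives
\begin{equation}\label{eq:q13}
rq_1=cb-k_1k_2q_2,\qquad rq_3=-k_1b-ck_2q_2 ,
\end{equation}
while Eq.~\eqref{eq:q} gives
\begin{align*}
\dot q_2&=(1+\gamma)q_1-2fcb/(\Ups n),\\
\dot b&=-c(1-\gamma)q_2+(1+\gamma)k_2q_3+2fcq_2/\Ups .
\end{align*}
By Eq.~\eqref{eq:k}, $\dot r=-2(1+\gamma)k_1k_2$ and
$k_2^2=\ep(1-r)$. Substituting Eq.~\eqref{eq:q13}, we obtain
\begin{align*}
\dot q_2-\frac{\dot r}{2r}q_2
 &=c\Big(\frac{1+\gamma}{r}-\frac{2f}{\Ups n}\Big)b,\\
\dot b-\frac{\dot r}{2r}b
 &=c\Big(\frac{2f}{\Ups}-\frac{1-\gamma}{r}\Big)q_2 .
\end{align*}
Now put $U=\kappa q_2/\sqrt r$ and $V=b/\sqrt r$, and define a new time
by $\dd\phi/\dd t=\lambda c/r$, that is, $\tan\phi=c\tan\lambda t$.
The variables $\phi$ and $\lambda t$ agree at all multiples of $\pi/2$.
With a prime for $\dd/\dd\phi$, the system becomes
\begin{equation}\label{eq:UV}
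U'=DV,\qquad V'=BU,
\end{equation}
where
\begin{gather}
B=P-1,\quad D=1-\frac{\ep P}{n},\quad
P=\frac{(1+\ep)fr}{\ep\Ups},\label{eq:BD}\\
n=\ep+(1-\ep)r,\qquad r=\frac{1}{1+\tan^2\theta\sin^2\phi}.
\label{eq:r}
\end{gather}
Note that $\theta$ and $\phi$ enter only through $r\in(0,1]$, which
decreases in each of them on $(0,\pi/2)$. Differentiation with respect
to $r$ gives
\begin{align}
B_r&=\frac{(1+\ep)f}{\Ups^2}\Big(\frac1\ep+\Gamma_0\Big)>0,
\label{eq:Br}\\
D_r&=\frac{(1+\ep)f}{\Ups^2}
\Big(\Gamma_0-\frac{2\ep\Gamma_0}{n}-\frac{\ep}{n^2}\Big).
\label{eq:Dr}
\end{align}

A subscript zero will denote values at $r=1$. In terms of the
similarity variable $\zeta=2f/\Ups_0$ of Ref.~\cite{fh05}, we have
$B_0=\zeta/(1-\gamma)-1$ and $D_0=1-\zeta/(1+\gamma)$. The axial wave
$\theta=0$ has $r\equiv1$, so the square of its exponent is
\begin{equation}\label{eq:axial}
\lambda^2B_0D_0=\gamma^2-(1-\zeta)^2 .
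\end{equation}
This special case is known \cite{fh05}; see Ref.~\cite{craik89} for
$\alpha=0$.

For oblique waves we use two classical tools for Hill's equation, the
Pr\"ufer angle and the half-period formula for even coefficients
\cite{mw}. Let $(U_j,V_j)=\rho_j(\cos\chi_j,\sin\chi_j)$, $j=1,2$, be
the solutions with $\rho_j(0)=1$, $\chi_1(0)=0$ and $\chi_2(0)=\pi/2$.
Both angles satisfy
\begin{equation}\label{eq:chi}
\begin{split}
\chi'=F(r,\chi)&\equiv B\cos^2\chi-D\sin^2\chi\\
&=-1+P\Big(\cos^2\chi+\frac{\ep}{n}\sin^2\chi\Big).
\end{split}
\end{equation}
Let $\delta_j=\chi_j(\pi/2)-\chi_j(0)$ be their increments over the
quarter turn $0\le\phi\le\pi/2$. The Wronskian $U_1V_2-U_2V_1$ equals
one, so $|\delta_1-\delta_2|<\pi/2$. Since $\chi'>-1$, we have
$\delta_j>-\pi/2$. Moreover, $\delta_j\to-\pi/2$ as $\theta\to\pi/2$,
because $\int_0^{\pi/2}r\,\dd\phi=\pi c/2$.

The coefficients of Eq.~\eqref{eq:UV} are even and have period $\pi$.
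If $\Phi$ is the fundamental matrix at $\pi/2$ and
$R=\mathrm{diag}(1,-1)$, then the monodromy matrix from $-\pi/2$ to
$\pi/2$ is $\Phi R\Phi^{-1}R$. It has unit determinant and half-trace
$T=(U_1V_2+U_2V_1)(\pi/2)$. Evaluating at $\pi/2$, we find
\begin{equation*}
T^2-1=4U_1V_1U_2V_2=-\rho_1^2\rho_2^2\sin2\delta_1\sin2\delta_2 .
\end{equation*}
Hence
\begin{equation}\label{eq:crit}
\sigma>0\iff\sin2\delta_1\sin2\delta_2<0,
\end{equation}
and all solutions are bounded when this product is positive. As a
check, setting $\ep=f=1$ in Eq.~\eqref{eq:chi} gives
$\delta_1=\delta_2=\pi(c/\Ups_0-\tfrac12)$. This vanishes at the
critical angle $\cos\theta=(1+\Gamma_0)/2$ of Ref.~\cite{fh03}.

The threshold of instability follows from Eq.~\eqref{eq:crit}. Suppose
first that $\zeta\le1-\gamma$, so that $P_0\le1$. For $\theta>0$,
Eq.~\eqref{eq:Br} gives $P<1$, and hence $\chi'<0$, on
$0<\phi\le\pi/2$. Both $\delta_j$ then lie in $(-\pi/2,0)$, and every
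oblique wave is bounded. The axial wave has $\sigma=0$ by
Eq.~\eqref{eq:axial}. If instead $1-\gamma<\zeta<1+\gamma$, the axial
wave is unstable.

In the remaining case, $\zeta\ge1+\gamma$, the instability must come
from an oblique resonance. The difficulty is that a resonance tongue
can shrink to zero width at finite $\gamma$. We exclude this by showing
that
\begin{equation}\label{eq:open}
(\delta_1,\delta_2)\ne(0,0)
\quad\text{if }\zeta\ge1+\gamma,\ 0<\theta<\tfrac{\pi}{2}.
\end{equation}
Assume that both increments vanish. Let $\qvec$ and $\tilde\qvec$ be
the solutions of Eq.~\eqref{eq:q} corresponding to $j=1$ and $j=2$.
Then $b=0$ and $\tilde q_2=0$ at both ends of the quarter turn.
Integrating $\chi'>-1$ from either end gives
$-\phi<\chi_j(\phi)-\chi_j(0)<\pi/2-\phi$ in between. Thus $U_1>0$ and
$V_2>0$ throughout the quarter turn.

The sign of $D$ is that of $\Ups n-(1+\ep)fr$. This is a convex
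function of $r$, positive at $r=0$ and nonpositive at $r=1$. Since $r$
decreases along the quarter turn, $U_2'=DV_2$ can change sign only from
negative to positive. As $U_2$ vanishes at both ends, it follows that
$\tilde q_2\le0$. Next, the first component of Eq.~\eqref{eq:q} reads
\begin{equation*}
\dot q_1-\frac{2fk_1k_2}{\Ups n}q_1
=\Big[\frac{2f(k_2^2+c^2)}{\Ups n}-(1-\gamma)\Big]q_2 .
\end{equation*}
Here $q_2>0$, and the bracket increases along the quarter turn because
$k_2^2$ increases and $\Ups n$ decreases. Multiplying $q_1$ by a
positive integrating factor therefore gives another function whose
derivative can change sign only from negative to positive. By
Eq.~\eqref{eq:q13}, $q_1$ vanishes at both ends, where $b=k_1k_2=0$.
Hence $q_1\le0$.

Equation \eqref{eq:q13} and the unit Wronskian also give
\begin{equation*}
\qvec\cdot\tilde\qvec=\frac{nq_2\tilde q_2+b\tilde b}{r},\qquad
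q_2\tilde q_1-q_1\tilde q_2=\frac c\kappa .
\end{equation*}
The first identity shows that $\qvec\cdot\tilde\qvec=0$ at both ends.
The last term of Eq.~\eqref{eq:q} is a rotation and preserves inner
products, so the second identity yields
\begin{align*}
\frac{\dd}{\dd t}(\qvec\cdot\tilde\qvec)
&=2\gamma(q_1\tilde q_2+q_2\tilde q_1)\\
&=2\gamma\Big(\frac c\kappa+2q_1\tilde q_2\Big)>0 .
\end{align*}
This contradiction proves Eq.~\eqref{eq:open}.

Now $\delta_1$ is analytic in $\theta$. It is positive at $\theta=0$,
where $B_0>0\ge D_0$, and negative near $\pi/2$. It therefore changes
sign at an isolated zero. At that zero $0<|\delta_2|<\pi/2$, so the
product in Eq.~\eqref{eq:crit} changes sign too, and is negative on one
side. We have reached our first conclusion.

\emph{(I) Let $0<\gamma<1$, $\Gamma_0\ge0$ and $\Omega>-1$. There is an
unstable angle if and only if $2(1+\Omega)>(1-\gamma)(1+\Gamma_0)$. In
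an inertial frame, the band of stable eccentricities is exactly}
\begin{equation}\label{eq:band}
\gamma\le\frac{\Gamma_0-1}{\Gamma_0+1}.
\end{equation}

From here on we take $\Omega=0$, and we determine the set of unstable
angles. We now have
\begin{equation*}
B_0=\frac{1/\ep-\Gamma_0}{\Ups_0},\qquad
D_0=\frac{\Gamma_0-\ep}{\Ups_0},
\end{equation*}
and the band \eqref{eq:band} is $\Gamma_0\ge1/\ep$. We shall use the
comparison principle for scalar equations: if $F$ is strictly increased
along a solution for $0<\phi<\pi/2$, then the increment $\delta_j$ is
strictly increased. Since $r\le n\le1\le\Ups$, Eq.~\eqref{eq:chi} gives
\begin{equation*}
F\le\ep^{-1}\cos^2\chi+\ep\sin^2\chi .
\end{equation*}
The inequality is strict for $0<\phi<\pi/2$ unless
$\theta=\Gamma_0=0$. An angle moving at the rate on the right takes
exactly the time $\pi/2$ to cross each quadrant. Thus $\delta_j<\pi/2$,
except in the stable case $\theta=\Gamma_0=0$, where
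$\delta_1=\delta_2=\pi/2$. This rules out all higher resonances and
reduces Eq.~\eqref{eq:crit} to the condition $\delta_1\delta_2<0$.

Consider first $0\le\Gamma_0\le\ep$, which is the case
$\zeta\ge1+\gamma$. By Eqs.~\eqref{eq:Br} and \eqref{eq:Dr},
$B_r>0>D_r$. Hence $F$ increases strictly with $r$, and both $\delta_j$
decrease strictly with $\theta$. At $\theta=0$ we have $\delta_1>0$ and
$\delta_2\ge0$, with equality exactly when $\Gamma_0=\ep$. So
$\delta_1$ has a unique zero $\theta_+>0$, and $\delta_2$ has a unique
zero $\theta_-\ge0$. These zeros are continuous in $\Gamma_0$, and by
Eq.~\eqref{eq:open} they never coincide. Since $\theta_-=0$ at
$\Gamma_0=\ep$, we have $\theta_-<\theta_+$ throughout.

Consider next $\ep<\Gamma_0<1/\ep$. Then
\begin{equation}\label{eq:Dpos}
\Ups nD=\Gamma_0n^2+\ep(1-2r)>\ep(1-r)^2\ge0 .
\end{equation}
Thus $F<0$ at $\chi=\pi/2$, so $\delta_2<0$, and instability means
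$\delta_1>0$. Although $F$ need no longer be monotone in $r$ for all
$\chi$, it is so in the sector that matters. Define
$\chi_*\in(0,\pi/2)$ by $\tan^2\chi_*=B_0/D_0$. Equation \eqref{eq:Dr}
gives $D_r\le(1+\ep)(\Gamma_0-\ep)/\Ups^2$. For $0\le\chi\le\chi_*$ it
follows that
\begin{equation*}
D_r\tan^2\chi\le\frac{1+\ep}{\Ups^2}\Big(\frac1\ep-\Gamma_0\Big)<B_r,
\end{equation*}
and so $F_r>0$ there. In particular
$F(r,\chi_*)\le F(1,\chi_*)=0$, which gives $\chi_1\le\chi_*$.

Suppose that $\delta_1\ge0$ at some $\theta>0$. Then $\chi_1\ge0$ on
the whole quarter turn. Indeed, an excursion below zero would begin
where $B\le0$ and end where $B\ge0$, whereas $B$ decreases strictly
with $\phi$. So $\chi_1$ stays in the sector where $F_r>0$, and
comparison gives $\delta_1>0$ at every smaller angle. Since $\delta_1$
is positive at $\theta=0$ and negative near $\pi/2$, it has exactly one
zero $\theta_+$. The classification is now complete.

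\emph{(II) For $\Omega=0$ and every $0<\gamma<1$, the set of unstable
angles is}
\begin{equation}\label{eq:diagram}
\begin{cases}
\theta_-<\theta<\theta_+ &\text{if }\ 0\le\Gamma_0\le\kappa^2,\\
0\le\theta<\theta_+ &\text{if }\ \kappa^2<\Gamma_0<\kappa^{-2},\\
\text{empty} &\text{if }\ \Gamma_0\ge\kappa^{-2}.
\end{cases}
\end{equation}
\emph{Both intervals are nonempty, $\theta_+<\pi/2$, and $\theta_->0$
unless $\Gamma_0=\kappa^2$.}

For $\alpha=0$, this establishes at all eccentricities the single
tongue computed by Bayly \cite{bayly}. The argument also proves two
numerical observations of Ref.~\cite{fh03}. First, $F$ decreases
strictly with $\Gamma_0$, and hence so do both $\delta_j$. Instability
always occurs in the form $\delta_2<0<\delta_1$. At fixed
$(\gamma,\theta)$, the unstable values of $\Gamma_0$ therefore form one
bounded interval, possibly empty. Second, if $B\ge0$ at the smallest
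value $r=c^2$, then $\delta_1>0$. Solving this inequality for $\theta$
in the middle case of Eq.~\eqref{eq:diagram} gives
\begin{equation}
\tan^2\theta_+>\frac{1-\ep\Gamma_0}{\ep(1+\ep\Gamma_0)}.
\end{equation}
For fixed $\Gamma_0>0$, each angle $\theta<\pi/2$ is thus unstable once
$\gamma$ is close enough to one.

The growth rates can be compared by means of a Riccati equation. Let
$\ep<\Gamma_0<1/\ep$, let $\theta>0$ be unstable, and let $(U,V)$ be
the growing Floquet solution. If $U$ vanished at some $\phi$, it would
vanish again at $\phi+\pi$. Since $\chi'=-D<0$ at every zero of $U$,
the angle would fall by at least $\pi$ over this period, contrary to
$\chi'>-1$. Hence $y=V/U$ is smooth and periodic, and it satisfies
$y'=B-Dy^2$. Writing $\av{\cdot}$ for the mean over $\phi$, we find
$\sigma/\lambda=\av{Dy}$ and $\av B=\av{Dy^2}>0$. Because $D>0$, the
Cauchy-Schwarz inequality gives
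\begin{equation}\label{eq:CS}
\sigma^2\le\lambda^2\av B\av D .
\end{equation}

Both means are elementary. Put $p=\ep\Ups_0/(1+\ep\Gamma_0)<1$. From
Eq.~\eqref{eq:r} and $\av{(1+A\sin^2\phi)^{-1}}=(1+A)^{-1/2}$ we get
\begin{align*}
\eta&\equiv\av{r/n}=(1+\ep\tan^2\theta)^{-1/2},\\
\xi&\equiv\Ups_0\av{r/\Ups}=(1+\ep p^{-1}\tan^2\theta)^{-1/2},
\end{align*}
so that $0<\xi<\eta<1$. Since $1/(\Ups n)=1/n-\Gamma_0/\Ups$,
\begin{align*}
\av B&=\frac{(1+\ep)\xi}{\ep\Ups_0}-1,\\
\av D&=1-(1+\ep)\Big(\eta-\frac{\Gamma_0\xi}{\Ups_0}\Big).
\end{align*}
These equal $B_0$ and $D_0$ at $\xi=\eta=1$. Set
$H=\Ups_0(1-\eta)/(1-\xi)-\Gamma_0$. Expanding
$D_0(B_0-\av B)-\av B(\av D-D_0)$, we obtain
\begin{multline}\label{eq:diff}
B_0D_0-\av B\av D\\
=\frac{(1+\ep)(1-\xi)}{\ep\Ups_0^2}
\Big[\Gamma_0-\ep-\ep\Ups_0\av BH\Big].
\end{multline}
The relation $\eta^{-2}-1=p(\xi^{-2}-1)$ gives
\begin{equation*}
\frac{1-\eta}{1-\xi}=\frac{p\eta^2}{\xi^2}\,\frac{1+\xi}{1+\eta}
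<\frac{p\eta^2}{\xi^2}=\frac1{1+w},
\end{equation*}
where $w=(1-\ep)\xi^2/(\ep\Ups_0)$. Consequently
\begin{equation*}
H<\frac{1-\Gamma_0w}{1+w}\le\frac1{1+\Ups_0w}.
\end{equation*}
Since $\av B>0$, the bracket in Eq.~\eqref{eq:diff} is positive
provided that $(1+\ep)\xi-\ep\Ups_0\le(\Gamma_0-\ep)(1+\Ups_0w)$. This
rearranges to
\begin{equation}\label{eq:suff}
\frac{\xi-\Gamma_0}{\xi^2}\le\gamma\Big(\frac{\Gamma_0}{\ep}-1\Big).
\end{equation}

Now let $\Gamma_0\ge\lambda$, which implies $\Gamma_0>\ep$. Inequality
\eqref{eq:suff} is immediate if $\xi\le\Gamma_0$. Otherwise
$\lambda\le\Gamma_0<\xi<1$, and its left side is
$(1-\Gamma_0/\xi)/\xi\le(1-\lambda)/\lambda\le\gamma^2/\lambda$. Its
right side is at least $2\gamma^2/\lambda$, because
$\lambda/\ep=(1+\gamma)^2/\lambda$. Thus Eq.~\eqref{eq:suff} holds, and
every oblique wave has $\sigma^2<\lambda^2B_0D_0$. Together with
Eq.~\eqref{eq:axial} and (I), this gives the maximum growth rate.

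\emph{(III) Let $\Omega=0$ and $\Gamma_0^2+\gamma^2\ge1$. Then}
\begin{equation}\label{eq:max}
\max_\theta\sigma=
\bigg[\gamma^2-\Big(\frac{\Gamma_0-1}{\Gamma_0+1}\Big)^2\bigg]_+^{1/2},
\end{equation}
\emph{where $[\,\cdot\,]_+$ is the positive part. When the maximum is
positive, only the axial wave attains it.}

Equation \eqref{eq:max} holds at every eccentricity when
$\Gamma_0\ge1$. It therefore gives all of the short-wave curves in
Fig.~1 of Ref.~\cite{fh03} in closed form. It also shows that, for each
$\Gamma_0>0$, the maximum tends to $2\sqrt{\Gamma_0}/(1+\Gamma_0)$ as
$\gamma\to1$. The leading-order rate $(3+\Gamma_0)^2\gamma/16$ is not
an upper bound at finite eccentricity: at $\Gamma_0=1/2$ and
$\gamma=0.9$ it is less than $0.69$, while Eq.~\eqref{eq:max} exceeds
$0.83$. Some restriction on $\Gamma_0$ is necessary in (III), since for
$\Gamma_0\le\kappa^2$ only oblique waves are unstable.

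Finally, we restore the viscosity $\nu>0$. A wave then grows at the
rate $\sigma-\nu\beta^2\bar n$, where the time average $\bar n$ lies
between $c^2$ and $1$. In the whole space some wave always grows. To
see this, fix an angle that is unstable for $\Gamma_0=0$, which exists
by (I), and take $\beta$ small. This escape to long waves was noted for
$\alpha=0$ by Landman \& Saffman \cite{ls}. It is not available if the
flow has period $2\pi/\beta_z$ along the axis. Suppose then that
$\alpha\beta_z\ge1$. Waves with $c=0$ decay, and all others have
$\beta\ge\beta c\ge\beta_z$. Their damping is at least $\nu\beta_z^2$,
and the right side of Eq.~\eqref{eq:max} is nonincreasing for
$\Gamma_0\ge1$. Among these waves, the axial one with $\beta=\beta_z$
thus has the largest rate. A growing wave exists if and only if
\begin{equation}\label{eq:visc}
\gamma^2>\Big(\frac{\alpha^2\beta_z^2-1}{\alpha^2\beta_z^2+1}\Big)^2
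+\nu^2\beta_z^4 .
\end{equation}

A single Kelvin wave has infinite energy, and sums of such waves do not
in general solve Eq.~\eqref{eq:model}. Passing to finite-energy
disturbances therefore needs a further argument. The Navier-Stokes
result of Ref.~\cite{fps} uses an analytic linearized semigroup. Since
$\uvec_0$ is unbounded, we use instead a theorem of Henry \cite{henry}.
It states that the fixed point $0$ of a continuous map
$v\mapsto Mv+O(\|v\|^2)$, defined near $0$ in a Banach space, is
Lyapunov unstable if the bounded linear operator $M$ has spectral
radius greater than one.

Let $X$ be the space of divergence-free $H^2$ fields on either of the
two domains above. The disturbance $\vvec_1=\vvec-\uvec_0$ obeys
\begin{equation*}
\partial_t\vvec_1=\mathcal A\vvec_1
+\mathbb P\big(\uvec_1\times(\nabla\times\vvec_1)\big),
\end{equation*}
where $\mathcal A$ is the linearization, $\mathbb P$ is the Leray
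projection, and $\uvec_1=(1-\alpha^2\Delta)^{-1}\vvec_1$. The operator
$e^{t\mathcal A}$ moves the Fourier coefficient at $\Kvec$ to
$e^{-tL^T}\Kvec$ and multiplies it by the propagator of $\Ups\avec$ in
Eq.~\eqref{eq:amp}. The motion preserves measure and changes $|\Kvec|$
by a factor between $\kappa$ and $1/\kappa$. Equation \eqref{eq:q}
gives $\dd|\qvec|/\dd t\le\gamma|\qvec|$, so the viscous propagator has
norm at most $\kappa^{-1}\exp(\gamma t-\nu\ep|\Kvec|^2t)$. Hence
$e^{t\mathcal A}$ is strongly continuous on $X$. It also maps
divergence-free $H^1$ fields into $X$ with norm $O(t^{-1/2})$ for
$0<t\le\tau\equiv2\pi/\lambda$.

The nonlinear term is a bounded quadratic map from $X$ to $H^1$,
because $H^2\cdot H^1\subset H^1$ in three dimensions. The contraction
principle, applied to Duhamel's formula, then gives a solution on
$[0,\tau]$ for small data. It depends continuously on the data and
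satisfies
\begin{equation*}
\vvec_1(\tau)=e^{\tau\mathcal A}\vvec_1(0)+O(\|\vvec_1(0)\|_X^2).
\end{equation*}
Since $e^{-\tau L^T}$ is the identity, $e^{\tau\mathcal A}$ is a
Fourier multiplier. Its symbol is the viscous monodromy matrix, which
is continuous in $\Kvec\ne0$. If one wave grows, the symbol has an
eigenvalue of modulus uniformly greater than one on a set of positive
measure. The spectral radius of $e^{\tau\mathcal A}$ then exceeds one,
and Henry's theorem applies.

\emph{(IV) Let $\Omega=0$. For every $0<\gamma<1$, $\alpha\ge0$ and
$\nu>0$, the eddy in $\mathbb R^3$ is nonlinearly unstable: there is a
constant $C>0$ such that some disturbances $\vvec_1$, arbitrarily small
in $H^2$ at $t=0$, later reach $H^2$ norm $C$. With axial period
$2\pi/\beta_z\le2\pi\alpha$, growing Kelvin waves exist exactly when
Eq.~\eqref{eq:visc} holds, and the eddy is then nonlinearly unstable in
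the same sense.}

Thus, in an inertial frame, two explicit wavenumbers organize the
inviscid instability at every eccentricity. The tongue of unstable
angles reaches the vortex axis at $\alpha\beta=\kappa$ and disappears
at $\alpha\beta=1/\kappa$, which is the aspect ratio of the
streamlines. The closure removes the instability from all shorter
waves, but no choice of $\alpha$ or $\nu$ stabilizes an unbounded
elliptical eddy.

Some questions remain. We have no closed form for the edges
$\theta_\pm$, which are characterized as the unique zeros of $\delta_1$
and $\delta_2$, or for the maximum growth rate throughout
$\Gamma_0^2+\gamma^2<1$. We have not treated $\Omega\le-1$, and we do
not claim nonlinear stability when Eq.~\eqref{eq:visc} fails. In
rotating frames there can be further tongues \cite{fh04a,fh04b}, and
Eq.~\eqref{eq:crit} offers a starting point for counting them.

\end{document}
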